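\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of scattering for the radial mass-critical NLS]
{A direct proof of global well-posedness and scattering for the radial mass-critical nonlinear Schr\"odinger equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}

\begin{abstract}
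We give a short proof of the theorem of Tao, Visan, and Zhang that spherically symmetric $L^2_x(\R^n)$ solutions of $iu_t+\Delta u=|u|^{4/n}u$, $n\geq3$, are global and scatter. The solution is split into a finite-energy part and a small remainder whose equation has no source term. One Morawetz inequality, applied to each part, and an energy inequality then close a continuity argument. No minimal counterexample and no dyadic frequency decomposition are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The mass-critical nonlinear Schr\"odinger equation}

Let $n\geq3$ and put $p:=2(n+2)/n$. This paper concerns the defocusing equation
\begin{equation}\label{nls}
iu_t+\Delta u=F(u),\qquad F(u):=|u|^{4/n}u,
\end{equation}
for complex-valued functions on $\R\times\R^n$. A \emph{solution} on an interval $I$ is a function that belongs to $C^0_tL^2_x\cap L^p_{t,x}$ on every compact subinterval of $I$ and satisfies
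$$
e^{-it_1\Delta}u(t_1)=e^{-it_0\Delta}u(t_0)-i\int_{t_0}^{t_1}e^{-it\Delta}F(u(t))\,dt
\qquad (t_0,t_1\in I).
$$
Forced equations will be understood in the same integral sense.

The class of solutions is preserved by rotations, by the time reversal $u(t)\mapsto\overline{u(-t)}$, and by the scaling
\begin{equation}\label{scaling}
u^\lambda(t,x):=\lambda^{-n/2}u(t/\lambda^2,x/\lambda).
\end{equation}
This scaling changes neither the $L^2_x$ norm nor the $L^p_{t,x}$ norm. We take for granted the local theory of Cazenave and Weissler \cite{cw}; see also \cite[Section 4.7]{caz}.

\begin{theorem}[Local theory]\label{local}
Each $u_0\in L^2_x(\R^n)$ is the value at $t=0$ of a unique maximal solution $u$, defined on an open interval $(-T_-,T_+)$. The norm $\|u(t)\|_{L^2_x}$ is constant. If $T_+<\infty$, then $\|u\|_{L^p_{t,x}([0,T_+)\times\R^n)}=\infty$. For fixed $t$, the map $u_0\mapsto u(t)$ is continuous in $L^2_x$ on the set of data for which it is defined.
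\end{theorem}

By uniqueness, the flow preserves the space $L^2_{\rad}$ of spherically symmetric functions in $L^2_x(\R^n)$.

\subsection{Main result}

Our purpose is to reprove the main theorem of \cite{tvz}.

\begin{theorem}[Tao--Visan--Zhang]\label{main}
Let $n\geq3$. For every $u_0\in L^2_{\rad}$, equation \eqref{nls} has a unique solution $u\in C^0_tL^2_x(\R\times\R^n)\cap L^p_{t,x}(\R\times\R^n)$ with $u(0)=u_0$. There are $u_\pm\in L^2_{\rad}$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{L^2_x}=0,
$$
and the maps $u_0\mapsto u_\pm$ are homeomorphisms of $L^2_{\rad}$.
\end{theorem}

The original proof extracts an almost periodic blowup solution by concentration compactness \cite{compact}. It then rules this solution out by a frequency-localized Morawetz estimate and a regularity argument. Killip, Visan, and Zhang \cite{kvz} gave another proof, which also covers the focusing problem below the ground state, and Dodson \cite{dodson} removed the symmetry assumption using long-time Strichartz estimates. Both start from a minimal counterexample. Recently Wang \cite{wang} treated the cubic equation on $\R^2$, for general data, without one. He controls a modified energy by bilinear virial estimates and then applies the pseudoconformal transformation.

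Our outline is the same as Wang's: an energy bootstrap, followed by the pseudoconformal transformation. The simplification comes from the function whose energy we measure. Let $P:=(1-\Delta)^{-1}$. Rather than truncating $u$ in frequency, we write $u=v+w$, where
\begin{equation}\label{system}
\begin{aligned}
iv_t+\Delta v&=F(v)+P\bigl[F(u)-F(v)\bigr],& v(0)&=Pu_0,\\
iw_t+\Delta w&=(1-P)\bigl[F(u)-F(v)\bigr],& w(0)&=(1-P)u_0.
\end{aligned}
\end{equation}
After rescaling, $\nabla v(0)$ and $w(0)$ are as small as we please in $L^2_x$. The bracket in \eqref{system} vanishes when $w=0$, so $w$ has no source term. As long as $\nabla v$ stays below a threshold depending on the mass, $w$ therefore remains comparable to its initial size. The forcing in the equation for $v$ is then so small that a crude Morawetz bound keeps the energy of $v$ below the threshold.

Apart from Theorem \ref{local}, we quote only the Strichartz and Sobolev inequalities and the $L^q$ bounds for $P$. There are no commutators, fractional derivatives, or bilinear Strichartz estimates, and all dimensions $n\geq3$ are treated at once.

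The individual ingredients have earlier sources. Splitting rough data into a finite-energy part and a small part is Bourgain's method \cite{bourgain}. Letting the low frequencies of $u$ drive a smoother auxiliary solution, as in \eqref{system}, is the device used by Goubet \cite{goubet} to prove regularity of attractors for the damped equation. The Morawetz identity is that of Lin and Strauss \cite{ls}, and we use it with weights at all scales in the manner of Perthame and Vega \cite{pv}. Pairing a weighted $L^2_{t,x}$ bound with the decay of radial functions is an idea of \cite{tvz}. The passage from global existence to scattering is found in \cite{bc} and \cite{lens}.

\section{Notation and basic estimates}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $n$, and $X\lesssim_mY$ if $C$ may also depend on $m$. Implied constants never depend on the time interval. We put $\jx:=(1+|x|^2)^{1/2}$, abbreviate $\|f\|_{L^q_x(\R^n)}$ to $\|f\|_q$, and set
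$$
2^*:=\frac{2n}{n-2},\qquad 2_*:=\frac{2n}{n+2},\qquad p':=\frac{2(n+2)}{n+4}.
$$
Note that $2<p<2^*$. The Sobolev inequalities
\begin{equation}\label{sobolev}
\|f\|_{2^*}\lesssim\|\nabla f\|_2,\qquad \|f\|_2\lesssim\|\nabla f\|_{2_*}
\end{equation}
hold on $H^1$ and $W^{1,2_*}$, respectively. H\"older's inequality gives
\begin{equation}\label{holder}
\bigl\||f|^{4/n}g\bigr\|_{2_*}\leq\|f\|_2^{4/n}\|g\|_{2^*},\qquad
\|f\|_p^p\leq\|f\|_2^{4/n}\|f\|_{2^*}^2.
\end{equation}
The nonlinearity is $C^1$ as a map of $\R^2$, and
\begin{equation}\label{pointwise}
|F(v+w)-F(v)|\lesssim\bigl(|v|^{4/n}+|w|^{4/n}\bigr)|w|,\qquad
|\nabla F(v)|\lesssim|v|^{4/n}|\nabla v|.
\end{equation}
The operators $P$, $\nabla P$, and $\nabla^2P$ are bounded on $L^q_x$ for $1<q<\infty$; see \cite[Chapter V]{stein}. Also, $1-P=-\Delta P$.

\begin{definition}[Spacetime norms]
On a slab $I\times\R^n$, let
$$
\|f\|_{\Sn}:=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^2_tL^{2^*}_x}+\bigl\|\jx^{-2/3}f\bigr\|_{L^2_{t,x}},
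\qquad
\|G\|_{\Nn}:=\|G\|_{L^2_tL^{2_*}_x}.
$$
\end{definition}

When $I$ is compact, the third term in $\|f\|_{\Sn}$ is finite as soon as the first is.

\begin{proposition}[Strichartz estimates, \cite{kt}]\label{strich}
If $i\phi_t+\Delta\phi=G$ on $I\times\R^n$ and $t_0\in I$, then
$$
\|\phi\|_{L^\infty_tL^2_x}+\|\phi\|_{L^2_tL^{2^*}_x}+\|\phi\|_{L^p_{t,x}}
\lesssim\|\phi(t_0)\|_2+\min\bigl(\|G\|_{\Nn},\|G\|_{L^{p'}_{t,x}}\bigr),
$$
and $\phi\in C^0_tL^2_x$ when the right-hand side is finite.
\end{proposition}

In particular, on compact intervals a solution $u$ of \eqref{nls} lies in $\Sn$, and $F(u)\in\Nn$ by \eqref{holder}.

Spherical symmetry enters the proof only through the next lemma. It says that $|v|^{4/n}$ is a small potential when $\nabla v$ is small, even if $v$ has large mass.

\begin{lemma}[Nonlinear estimate]\label{potential}
If $v$ is spherically symmetric and $f$ is arbitrary, then
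$$
\bigl\||v|^{4/n}f\bigr\|_{\Nn}\lesssim
\|v\|_{L^\infty_tH^1_x}^{3/n}\,\|\nabla v\|_{L^\infty_tL^2_x}^{1/n}\,\|f\|_{\Sn}.
$$
\end{lemma}

\begin{proof}
Fix a time. On the unit ball, \eqref{holder} and \eqref{sobolev} give
$$
\bigl\||v|^{4/n}f\bigr\|_{L^{2_*}(|x|\leq1)}
\leq\|v\|_{L^2(|x|\leq1)}^{4/n}\|f\|_{2^*}
\lesssim\|\nabla v\|_2^{4/n}\|f\|_{2^*}.
$$
Outside it we use the inequality of Strauss \cite{strauss},
$$
r^{n-1}|v(r)|^2\leq2\int_r^\infty|v|\,|\partial_\rho v|\,\rho^{n-1}\,d\rho\lesssim\|v\|_2\|\nabla v\|_2.
$$
Since $2n/3\leq n-1$, it implies $\int_{|x|>1}\jx^{2n/3}|v|^4\,dx\lesssim\|v\|_2^3\|\nabla v\|_2$. As $1/2_*=1/n+1/2$, H\"older's inequality yields
$$
\bigl\||v|^{4/n}f\bigr\|_{L^{2_*}(|x|>1)}
\lesssim\|v\|_2^{3/n}\|\nabla v\|_2^{1/n}\bigl\|\jx^{-2/3}f\bigr\|_2.
$$
Add the two bounds and take the $L^2_t$ norm.
\end{proof}

\section{Overview of proof}

Theorem \ref{main} will be deduced from the following a priori estimate.

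\begin{proposition}[Spacetime bound]\label{bound}
For each $m>0$ there is $\delta>0$ with the following property. If $u$ is a spherically symmetric solution of \eqref{nls} on $[0,T]$ whose initial value satisfies
\begin{equation}\label{data}
\|u_0\|_2\leq m,\qquad \|\nabla Pu_0\|_{H^1_x}\leq\delta,
\end{equation}
then $\|u\|_{L^p_{t,x}([0,T]\times\R^n)}\lesssim_m1+T^{1/p}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{bound}]
Let $u_0\in L^2_{\rad}$. With the unitary Fourier transform, the rescaled data \eqref{scaling} satisfy
$$
\|\nabla Pu^\lambda(0)\|_{H^1_x}^2=\int_{\R^n}\frac{|\xi|^2}{\lambda^2+|\xi|^2}\,|\hat u_0(\xi)|^2\,d\xi\longrightarrow0
\qquad\text{as }\lambda\to\infty.
$$
So \eqref{data} holds after rescaling. Proposition \ref{bound} and Theorem \ref{local} then give $T_+=\infty$, and time reversal gives $T_-=\infty$. Thus the time-$t$ map $\Phi_t$ is defined and continuous on all of $L^2_{\rad}$. It is a homeomorphism, with inverse $\Phi_{-t}$.

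The remaining assertions come from the pseudoconformal symmetry. For $t\geq0$, put $s:=t/(1+t)$ and define a unitary operator on $L^2_{\rad}$ by
$$
U_tf(x):=(1+t)^{-n/2}e^{i|x|^2/(4(1+t))}f\Bigl(\frac x{1+t}\Bigr).
$$
Inserting $\frac{|x-y|^2}t+|y|^2=\frac{|x|^2}{1+t}+\frac1s\bigl|\frac x{1+t}-y\bigr|^2$ in the kernel of $e^{it\Delta}$ shows that $e^{it\Delta}U_0=U_te^{is\Delta}$. Since also $ds/dt=(1+t)^{-2}$, we have
$$
e^{-it\Delta}U_t=U_0e^{-is\Delta},\qquad
F(U_tf)=\frac{ds}{dt}\,U_tF(f),\qquad
\|U_tf\|_p^p=\frac{ds}{dt}\,\|f\|_p^p.
$$
Let $\tilde u$ be the global solution with data $U_0^{-1}u_0$. By these identities, the change of variables $s\mapsto t$ turns the Duhamel formula for $\tilde u$ into that for $U_t\tilde u(s)$. Uniqueness gives $u(t)=U_t\tilde u(s)$ for $t\geq0$. Hence
$$
\|u\|_{L^p_{t,x}([0,\infty)\times\R^n)}=\|\tilde u\|_{L^p_{t,x}([0,1]\times\R^n)}<\infty,
$$
and, in $L^2_x$ as $t\to\infty$,
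$$
e^{-it\Delta}u(t)=U_0e^{-is\Delta}\tilde u(s)\longrightarrow u_+:=U_0e^{-i\Delta}\Phi_1(U_0^{-1}u_0).
$$
This formula exhibits $u_0\mapsto u_+$ as a composition of homeomorphisms of $L^2_{\rad}$. Negative times follow by time reversal.
\end{proof}

\begin{remark}
The proof in \cite{tvz} passes through a bound for $\|u\|_{L^p_{t,x}(\R\times\R^n)}$ in terms of the mass alone. As noted there, that bound is equivalent to Theorem \ref{main}; see \cite[Theorem 7.2]{compact}. We do not use it.
\end{remark}

Proposition \ref{bound} rests on two inequalities for the forced equation
\begin{equation}\label{forced}
i\phi_t+\Delta\phi=\mu F(\phi)+G,\qquad\mu\in\{0,1\},
\end{equation}
on a slab $[0,T]\times\R^n$. Neither requires symmetry. In both we assume
\begin{equation}\label{class}
\phi\in C^0_tH^1_x,\qquad\nabla\phi\in L^2_tL^{2^*}_x,\qquad G,\nabla G\in\Nn.
\end{equation}

\begin{proposition}[Morawetz inequality]\label{morawetz}
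If \eqref{forced} and \eqref{class} hold, then
$$
\|\nabla\phi\|_{\Sn}\lesssim\|\phi\|_{L^\infty_tH^1_x}+\mu\|\nabla F(\phi)\|_{\Nn}+\|G\|_{\Nn}+\|\nabla G\|_{\Nn}.
$$
\end{proposition}

\begin{proposition}[Energy inequality]\label{energy}
Let $E(f):=\frac12\|\nabla f\|_2^2+\frac1p\|f\|_p^p$. If \eqref{forced} and \eqref{class} hold with $\mu=1$, then for $0\leq t\leq T$,
$$
|E(\phi(t))-E(\phi(0))|\lesssim\|\nabla G\|_{\Nn}\bigl(\|\nabla\phi\|_{\Sn}+\|\nabla F(\phi)\|_{\Nn}\bigr).
$$
\end{proposition}

These are proved in Section \ref{ineq-sec}. Section \ref{split-sec} constructs the splitting \eqref{system}, and Section \ref{boot-sec} estimates it.

\section{Proof of the Morawetz and energy inequalities}\label{ineq-sec}

Write $\Psi:=\mu F(\phi)+G$. By \eqref{holder}, \eqref{pointwise}, and \eqref{class}, the functions $F(\phi)$ and $\Psi$ lie in $\Nn$ together with their gradients. By \eqref{sobolev}, both therefore lie in $L^2_{t,x}$.

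To justify the calculations below we use the regularization $f_\eps:=e^{\eps\Delta}f$. The function $\phi_\eps$ is absolutely continuous in time with values in every $H^k_x$, and it solves $(i\partial_t+\Delta)\phi_\eps=\Psi_\eps$. As $\eps\to0$, we have $\phi_\eps\to\phi$ in $C^0_tH^1_x$ and $\Psi_\eps\to\Psi$ in $L^2_{t,x}$.

\begin{proof}[Proof of Proposition \ref{morawetz}]
Call the right-hand side $K$. Proposition \ref{strich} gives
$$
\|\nabla\phi\|_{L^\infty_tL^2_x}+\|\nabla\phi\|_{L^2_tL^{2^*}_x}\lesssim K.
$$
It thus suffices to show that the finite quantity
$$
Y:=\bigl\|\jx^{-2/3}\nabla\phi\bigr\|_{L^2_{t,x}}+\bigl\|\jx^{-5/3}\phi\bigr\|_{L^2_{t,x}}
$$
is $O(K)$. Note that \eqref{sobolev} implies $\|\jx^{-1}\phi\|_{L^2_tL^{2^*}_x}\lesssim Y$.

For $R\geq1$, let $a(x):=(R^2+|x|^2)^{1/2}$. Then
\begin{gather*}
|\nabla a|\leq1,\qquad 0\leq\Delta a\leq n\jx^{-1},\qquad (a_{jk})\geq R^2a^{-3}(\delta_{jk}),\\
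-\Delta^2a=\frac{(n-1)(n-3)}{a^3}+\frac{6(n-3)R^2}{a^5}+\frac{15R^4}{a^7}\geq\frac{15R^4}{a^7}.
\end{gather*}
Let $B:=2\nabla a\cdot\nabla+\Delta a$ and $M(t):=\Im\int\bar\phi\,\nabla a\cdot\nabla\phi\,dx$, so that $|M(t)|\leq K^2$. Since $B$ is antisymmetric, $M'=\Re\int(\overline{-\Delta\phi+\Psi})\,B\phi\,dx$. Integrating by parts, and summing over repeated indices, we get
$$
M(T)-M(0)=\int_0^T\!\!\int_{\R^n}\Bigl(2a_{jk}\Re(\phi_j\bar\phi_k)-\tfrac12\Delta^2a\,|\phi|^2+\Re(\bar\Psi B\phi)\Bigr)\,dx\,dt.
$$
This computation is legitimate for $(\phi_\eps,\Psi_\eps)$, and each term of the last identity passes to the limit.

For almost every $t$ we have $F(\phi(t))\in L^2_x$, so $|\phi(t)|^p\in W^{1,1}$ and
$$
\Re\int\overline{F(\phi)}\,B\phi\,dx=\Bigl(1-\frac2p\Bigr)\int\Delta a\,|\phi|^p\,dx\geq0.
$$
The contribution of $G$ is at most
$$
\|G\|_{\Nn}\|B\phi\|_{L^2_tL^{2^*}_x}\lesssim K(K+Y).
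$$
Keeping only the region $|x|\leq R$ in the positive terms, we obtain
$$
\int_0^T\!\!\int_{|x|\leq R}\bigl(R^{-1}|\nabla\phi|^2+R^{-3}|\phi|^2\bigr)\,dx\,dt\lesssim K^2+KY
$$
uniformly in $R\geq1$. Multiply by $R^{-1/3}$ and sum over $R=1,2,4,\dots$. The result is $Y^2\lesssim K^2+KY$, whence $Y\lesssim K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
We have $i\partial_t\phi_\eps=-\Delta\phi_\eps+F(\phi_\eps)+G^\eps$, where $G^\eps:=\Psi_\eps-F(\phi_\eps)$. Therefore
$$
\frac d{dt}E(\phi_\eps)=\Im\int\bigl(\nabla G^\eps\cdot\nabla\bar\phi_\eps+G^\eps\,\overline{F(\phi_\eps)}\bigr)\,dx.
$$
By H\"older's inequality and the second inequality in \eqref{sobolev},
$$
|E(\phi_\eps(t))-E(\phi_\eps(0))|\lesssim\|\nabla G^\eps\|_{\Nn}\bigl(\|\nabla\phi_\eps\|_{L^2_tL^{2^*}_x}+\|\nabla F(\phi_\eps)\|_{\Nn}\bigr).
$$
For almost every $t$, we have $F'(\phi_\eps)\to F'(\phi)$ in $L^{n/2}_x$ and $\nabla\phi_\eps\to\nabla\phi$ in $L^{2^*}_x$. Moreover $\|\nabla F(\phi_\eps)\|_{2_*}\lesssim\|\phi\|_2^{4/n}\|\nabla\phi\|_{2^*}$. Dominated convergence in time gives $\nabla F(\phi_\eps)\to\nabla F(\phi)$ in $\Nn$, and hence $\nabla G^\eps\to\nabla G$ in $\Nn$. Since $E$ is continuous on $H^1_x$, we may let $\eps\to0$.
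\end{proof}

\section{Proof of the spacetime bound I. Splitting the solution}\label{split-sec}

Let $u$ be as in Proposition \ref{bound}, with $\delta\leq1$ to be chosen. Since $u$ is given, the first line of \eqref{system} is a closed equation for $v$:
\begin{equation}\label{veq}
iv_t+\Delta v=(1-P)F(v)+PF(u),\qquad v(0)=Pu_0.
\end{equation}
It is subcritical in $H^1_x$, and Kato's contraction argument \cite{kato} applies.

\begin{lemma}[Existence of $v$]\label{exist}
Equation \eqref{veq} has a spherically symmetric solution on an interval $J$, with $v\in C^0_tH^1_x$ and $\nabla v\in L^2_tL^{2^*}_x$ on compact subintervals. Either $J=[0,T]$, or $J=[0,T')$ for some $T'\leq T$ and $\|v(t)\|_{H^1_x}$ is unbounded on $J$.
\end{lemma}

\begin{proof}
Suppose $v$ has been constructed up to time $t_0<T$, and let
$$
A:=\|v(t_0)\|_{H^1_x}+\|F(u)\|_{L^{p'}_{t,x}([0,T]\times\R^n)}.
$$
On $[t_0,t_0+h]\cap[0,T]$, consider the spherically symmetric functions with $\|v\|_{L^\infty_tH^1_x}+\|v\|_{L^p_tW^{1,p}_x}\leq CA$, where $C$ is a large constant. They form a complete space in the $L^p_{t,x}$ metric. Since $H^1\subset L^p$, they obey $\|v\|_{L^p_{t,x}}\lesssim h^{1/p}A$. So \eqref{pointwise} and H\"older's inequality give
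\begin{align*}
\|F(v)\|_{L^{p'}_tW^{1,p'}_x}&\lesssim(h^{1/p}A)^{4/n}A,\\
\|F(v)-F(\tilde v)\|_{L^{p'}_{t,x}}&\lesssim(h^{1/p}A)^{4/n}\|v-\tilde v\|_{L^p_{t,x}}.
\end{align*}
As $P$ and $\nabla P$ are bounded on $L^{p'}_x$, Proposition \ref{strich} shows that the Duhamel map of \eqref{veq} is a contraction of this space when $h^{1/p}A$ equals a small constant. The same proposition gives the stated regularity of the fixed point. Now iterate. If $T$ is not reached in finitely many steps, then the step lengths tend to zero, so $\|v(t)\|_{H^1_x}$ is unbounded.
\end{proof}

On $J$, set
$$
w:=u-v,\qquad H:=F(u)-F(v).
$$
Then \eqref{system} holds, and $H\in\Nn$ on compact subintervals by \eqref{holder}.

Proposition \ref{morawetz} controls gradients, so we express $w$ as a divergence. Let $z=(z_1,\dots,z_n)$ solve the linear equation
\begin{equation}\label{zeq}
iz_t+\Delta z=\nabla PH,\qquad z(0)=\nabla Pu_0.
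\end{equation}
Because $1-P=-\Delta P$, comparing the Duhamel formulas for $z$ and $w$ gives
\begin{equation}\label{div}
w=-\nabla\cdot z.
\end{equation}
Let $\tau\in J$. On $[0,\tau]$, Proposition \ref{strich} shows that each $z_j$ satisfies \eqref{class} with $G=\partial_jPH$. Together with \eqref{data}, it also shows that $\|z\|_{L^\infty_tH^1_x}\lesssim\delta+\|H\|_{\Nn}$. Proposition \ref{morawetz} with $\mu=0$ and \eqref{div} now yield
\begin{equation}\label{wlinear}
\|w\|_{\Sn}\lesssim\|\nabla z\|_{\Sn}\lesssim\delta+\|H\|_{\Nn}.
\end{equation}

\section{Proof of the spacetime bound II. Bootstrap}\label{boot-sec}

We shall choose first $\eta\in(0,1]$, depending on $m$, and then $\delta$, depending on $m$ and $\eta$. The function
$$
b(\tau):=\sup_{0\leq t\leq\tau}\bigl(\|\nabla v(t)\|_2+\|w(t)\|_2\bigr)
$$
is continuous on $J$, and $b(0)\leq2\delta$ by \eqref{data}. We claim that
\begin{equation}\label{boot}
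b(\tau)\leq\eta\quad\Longrightarrow\quad b(\tau)\leq\eta/2.
\end{equation}

Assume $b(\tau)\leq\eta$, and take all norms on $[0,\tau]\times\R^n$. The norms absorbed below are finite because this interval is compact. Conservation of mass for $u$ gives
\begin{equation}\label{vH1}
\|v\|_{L^\infty_tH^1_x}\leq m+1,
\end{equation}
so Lemma \ref{potential} reads
\begin{equation}\label{small}
\bigl\||v|^{4/n}f\bigr\|_{\Nn}\lesssim_m\eta^{1/n}\|f\|_{\Sn}.
\end{equation}

\emph{The remainder is $O_m(\delta)$.} By \eqref{pointwise}, \eqref{small}, and \eqref{holder},
$$
\|H\|_{\Nn}\lesssim_m(\eta^{1/n}+\eta^{4/n})\|w\|_{\Sn}.
$$
For $\eta$ small depending on $m$, this and \eqref{wlinear} imply
\begin{equation}\label{wbound}
\|w\|_{\Sn}+\|H\|_{\Nn}\lesssim_m\delta.
\end{equation}

\emph{The finite-energy part is $O_m(1)$.} The function $v$ solves \eqref{forced} with $\mu=1$ and $G=PH$. By \eqref{wbound}, we have $\|G\|_{\Nn}+\|\nabla G\|_{\Nn}\lesssim_m\delta$. Proposition \ref{morawetz} with \eqref{vH1}, and then \eqref{pointwise} with \eqref{small}, give
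$$
\|\nabla v\|_{\Sn}\lesssim_m1+\|\nabla F(v)\|_{\Nn},\qquad
\|\nabla F(v)\|_{\Nn}\lesssim_m\eta^{1/n}\|\nabla v\|_{\Sn}.
$$
Decreasing $\eta$ if necessary, we conclude that
$$
\|\nabla v\|_{\Sn}+\|\nabla F(v)\|_{\Nn}\lesssim_m1.
$$
From now on $\eta$ is fixed.

\emph{The energy stays small.} By \eqref{holder}, \eqref{sobolev}, and \eqref{data}, we have $E(v(0))\lesssim_m\delta^2$. Proposition \ref{energy} and the preceding step then give
$$
\|\nabla v(t)\|_2^2\leq2E(v(t))\lesssim_m\delta^2+\delta\qquad(0\leq t\leq\tau).
$$
Combined with \eqref{wbound}, this shows that $b(\tau)\lesssim_m\delta^{1/2}$. Taking $\delta$ small enough, we obtain both $b(0)\leq\eta$ and \eqref{boot}.

By continuity, $b\leq\eta$ on all of $J$. Thus \eqref{vH1} holds throughout $J$, and Lemma \ref{exist} forces $J=[0,T]$. Finally, \eqref{holder}, \eqref{vH1}, and \eqref{wbound} give
$$
\|u\|_{L^p_{t,x}([0,T]\times\R^n)}\lesssim\|w\|_{\Sn}+T^{1/p}\|v\|_{L^\infty_tH^1_x}\lesssim_m1+T^{1/p}.
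$$
This proves Proposition \ref{bound}, and with it Theorem \ref{main}. \qed

\end{document}
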